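\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Leb}{Leb}

\title{Infinite convolutions in Salem bases\footnote{MSC2020: 11R06; 28A80; 42A38; 60E07. Keywords: Bernoulli convolution, Salem number, Pisot number, semi-selfdecomposable distribution, Garsia entropy, Mahler measure.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

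\maketitle

\begin{abstract}
We study the law of $\sum_{n\geq0}X_n\beta^{-n}$, where the digits $X_n$ are independent, identically distributed and integer valued. When the digits are infinitely divisible and $\beta$ is a Pisot number, this law is singular by an argument of Erd\H os. Our main result, the Density Theorem, is the converse for algebraic $\beta$: in every other algebraic base, an explicit compound Poisson digit of large intensity produces a bounded continuous density. The new case is that of Salem numbers, where the density exists although the Garsia entropy has the critical value $\log\beta$. Our digits have logarithmic tails. For digits of finite variance in a Salem base, we show that the existence of a convolution power with bounded density is equivalent to a single Diophantine inequality, which we leave undecided in degree at least six.
\end{abstract}

\section{Introduction}

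Jessen and Wintner proved in \cite{JW} that a convergent series of independent discrete random variables has a law of pure type. Soon afterwards Erd\H os found in \cite{E1} that the type depends on arithmetic: the Bernoulli convolution in base $\beta\in(1,2)$ is singular when $\beta$ is a Pisot number. Salem showed that only Pisot numbers prevent the Fourier transform from vanishing at infinity (see \cite{Sa}), Garsia related singularity to entropy in \cite{G}, and Solomyak proved in \cite{So} that absolute continuity holds for almost every $\beta\in(1,2)$.

\medskip
To describe the present state of the subject we fix some notation. A \emph{digit} is an integer valued random variable $X$ with $\E\log(1+|X|)<\infty$. For $\beta>1$ and independent copies $X_0,X_1,\ldots$ of $X$, the series $\sum_{n\geq0}X_n\beta^{-n}$ converges almost surely, and we denote its law by $\nu_{\beta,X}$. With $\varphi_X(x)=\E e^{2\pi ixX}$, its Fourier transform is
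\begin{equation}\label{prod}
\widehat\nu_{\beta,X}(\xi)=\prod_{n\geq0}\varphi_X(\xi\beta^{-n}).
\end{equation}
Writing $H$ for the Shannon entropy, the \emph{Garsia entropy} is
$$h(\beta,X)=\lim_{n\to\infty}\frac1nH\Big(\sum_{j=0}^{n-1}X_j\beta^j\Big).$$

For binary digits and algebraic $\beta\in(1,2)$ that is not a Salem number, $\nu_{\beta,X}$ is absolutely continuous precisely when $h(\beta,X)>\log\beta$ (see \cite[Theorem A]{CFMZ1}, where related work of Kittle and Kogler, Cohen and Hokanson is discussed). In a Salem base this strict inequality never holds, and the known results on the type point towards singularity. For the two quartic Salem numbers in $(1,2)$ the fair Bernoulli convolution is singular \cite{OAI}, and the dimension stays below one for every bias and for every convolution power \cite{CFMZ2}. It is natural to ask whether Salem numbers obstruct absolute continuity for the same robust reason as Pisot numbers do.

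\medskip
Zeros of $\varphi_X$ have to be excluded from such a question. Indeed, if $\varphi_X$ is supported in $\Z+[-s,s]$ with $(\beta+1)s<1$, as happens for a Fej\'er distribution, then \eqref{prod} has compact support whatever the arithmetic nature of $\beta$. A standard class without zeros is that of the infinitely divisible digits.

Call a finite measure $m$ on $\Z\setminus\{0\}$ \emph{admissible} if $\sum_km(k)\log|k|<\infty$, and write $\nu_{\beta,m}$ for $\nu_{\beta,X}$ when $X$ is compound Poisson with L\'evy measure $m$. The laws $\nu_{\beta,tm}$, $t>0$, are semi-selfdecomposable and form a convolution semigroup. Their type was studied by Watanabe in \cite{W}, and related laws by Lindner and Sato in \cite{LS}. For almost every base, densities at large times can be obtained from \cite{PS}. On the other hand, for a Pisot base the argument of Erd\H os gives singularity for every $m$ and at all times (see Proposition \ref{pisot}). This leads to the following problem.

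\begin{problem}\label{pb}
Are the Pisot numbers the only $\beta>1$ such that $\nu_{\beta,m}$ is singular for every admissible $m$?
\end{problem}

Our main result solves Problem \ref{pb} for algebraic numbers. Throughout the paper we fix a real number $a$ with $1<a<2$, and we consider the admissible measure
$$m_a(k)=\frac1{|k|(1+\log|k|)^{a+1}},\qquad k\in\Z\setminus\{0\}.$$

\begin{theorem}[\underline{Density Theorem}]\label{DT}
For an algebraic number $\beta>1$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $\beta$ is not a Pisot number;
\item[(b)] $\nu_{\beta,tm_a}$ has a bounded continuous density for all sufficiently large $t$;
\item[(c)] $\nu_{\beta,m}$ is absolutely continuous for some admissible $m$.
\end{itemize}
In particular, (b) holds for every Salem number.
\end{theorem}

To our knowledge, these are the first absolutely continuous laws $\nu_{\beta,X}$ with $\beta$ a Salem number and $\varphi_X$ free of zeros. For the algebraic numbers that are neither Pisot nor Salem, the tails of the digit play no role, and we include this case in order to have a complete statement. The estimates needed there are of the kind found in \cite{BS,CFMZ1}, and they rely on a conjugate outside the closed unit disc or on a denominator. A Salem number has neither. What replaces them is the next inequality, in which $\|x\|$ is the distance from $x$ to $\Z$ and a term with $\|y\beta^j\|=0$ is read as zero.

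\begin{theorem}\label{lower}
For every Salem number $\beta$ there exist $c>0$ and $\eta>1$ such that
$$\sum_{j=0}^{n-1}\big(3-\log\|y\beta^j\|\big)^{-a}\geq c(\log n)^\eta\qquad\text{for all } n\geq1 \text{ and } y\in\Big[\frac1{2\beta},\frac12\Big].$$
\end{theorem}

In \cite{OAI,CFMZ2}, orbits staying very close to the integers are built by subtracting from an orbit a delayed copy of itself. The proof of Theorem \ref{lower} goes in the opposite direction: an orbit that stays extremely close to the integers for a long time must contain two disjoint shorter orbits of the same kind.

\medskip
The Garsia entropy is bounded by the logarithm of the Mahler measure, which is $\log\beta$ for a Salem number. Breuillard and Varj\'u asked in \cite[Problem 3]{BV} whether the fair coin attains this bound in Salem bases, and the answer is negative in degree four \cite{CFMZ2}. Our digits attain it in every degree.

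\begin{corollary}\label{ent}
Let $\beta$ be a Salem number and let $X$ be compound Poisson with L\'evy measure $tm_a$. For all sufficiently large $t$, the law $\nu_{\beta,X}$ is absolutely continuous and $h(\beta,X)=\log\beta$.
\end{corollary}

This contrasts with the binary digits in non-Salem algebraic bases, for which the equality $h(\beta,X)=\log\beta$ forces singularity by \cite[Theorem A]{CFMZ1}.

\medskip
Our second main result concerns digits of finite variance, such as biased coins. It shows that the behaviour of the high convolution powers depends only on the base, through one inequality.

\begin{theorem}[\underline{Equivalence Theorem}]\label{ET}
Let $\beta$ be a Salem number and let $X$ be a digit of finite variance with $0<|\varphi_X(x)|<1$ for all $x\notin\Z$. For $\nu=\nu_{\beta,X}$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] there is $c>0$ such that $\sum_{j=0}^{n-1}\|y\beta^j\|^2\geq c\log n$ for all $n\geq1$ and $y\in[\frac1{2\beta},\frac12]$;
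\item[(b)] $\widehat\nu(\xi)=O((\log\xi)^{-c})$ as $\xi\to\infty$, for some $c>0$;
\item[(c)] $\widehat\nu\in L^p(\R)$ for some $p<\infty$;
\item[(d)] some convolution power of $\nu$ has a bounded density.
\end{itemize}
If $X$ takes finitely many values, they are also equivalent to:
\begin{itemize}
\item[(e)] some convolution power of $\nu$ is absolutely continuous.
\end{itemize}
\end{theorem}

Condition (a) fails for the quartic Salem numbers in $(1,2)$, so some heaviness of the tails is necessary in the Density Theorem (see Corollary \ref{quartic}). Two questions remain out of our reach. We do not know whether (a) holds for any Salem number of degree at least six, and so we do not determine the type of the classical Bernoulli convolutions in these bases. Nor do we solve Problem \ref{pb} for all transcendental $\beta$.

\bigskip
We now outline the content of the sections.

\smallskip
In Section \ref{sec-basic} we attach a cost to the orbit $(x\beta^j)_j$ modulo one, and we reduce the integrability of \eqref{prod} to two estimates on this cost (see Lemma \ref{criterion}). The Pisot case is also treated there.

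\smallskip
Section \ref{sec-count} is combinatorial. By means of a dyadic coding, it turns a lower bound valid for all orbits into an exponential upper bound for the number of orbits of a given cost (see Proposition \ref{count}).

\smallskip
In Section \ref{sec-alg} we recall how an orbit close to the integers is described by an element of $\Q(\beta)$, and we deal with the bases that are neither Pisot nor Salem.

\smallskip
Section \ref{sec-salem} contains the doubling argument (see Proposition \ref{doubling}), followed by the proofs of Theorem \ref{lower} and of the Density Theorem.

\smallskip
In Section \ref{sec-last} we prove Corollary \ref{ent} and the Equivalence Theorem.

\subsection*{Notation and terminology}

A \emph{Pisot number} is a real algebraic integer $\beta>1$ whose other conjugates lie in the open unit disc; the integers $\beta\geq2$ are included. A \emph{Salem number} is a real algebraic integer $\beta>1$ whose other conjugates lie in the closed unit disc, at least one of them on the circle. A Salem number is a unit of degree at least four, $\beta^{-1}$ is one of its conjugates, and all conjugates other than $\beta^{\pm1}$ have modulus one (see \cite{Sa}).

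Given $\beta>1$, we let
$$\kappa=\frac1{2\beta}\qquad\text{and}\qquad Y=[\kappa,1/2].$$
Every positive real number can be written as $y\beta^n$ with $y\in Y$ and $n\in\Z$. An interval used as a set of indices stands for the set of its integers. Lebesgue measure is denoted by $\Leb$. The letters $c,C$ denote positive constants that depend only on $\beta$, $a$ and the digit, and that may change from line to line.

\section{Basic properties of the cost}\label{sec-basic}

Define $\omega:[0,\infty)\to[0,1/3)$ by $\omega(0)=0$, by $\omega(s)=(3-\log s)^{-a}$ for $0<s\leq1/2$, and by $\omega(s)=\omega(1/2)$ for $s\geq1/2$. Let $\psi(x)=\omega(\|x\|)$.

\begin{definition}
Let $\beta>1$. The \emph{cost} of $x\in\R$ on a bounded interval $J$ is
$$W(x,J)=\sum_{j\in J}\psi(x\beta^j).$$
For real $L\geq1$ we let $W_L(x)=W(x,[0,L))$ and $D(L)=\inf_{y\in Y}W_L(y)$.
\end{definition}

The function $D$ is non-decreasing. Looking at the term $j=0$ and at the number of terms, we get
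\begin{equation}\label{trivial}
\omega(\kappa)\leq D(L)\leq L.
\end{equation}
For an admissible $m$ let $\Psi_m(x)=\sum_km(k)(1-\cos2\pi kx)$. The corresponding compound Poisson digit has $|\varphi_X|=e^{-\Psi_m}$.

\begin{lemma}\label{psi}
\begin{itemize}
\item[(a)] The function $\omega$ is continuous, non-decreasing and concave. Consequently, $\omega(s+s')\leq\omega(s)+\omega(s')$, $\omega(As)\leq A\omega(s)$ for $A\geq1$, and $\psi(x\pm x')\leq\psi(x)+\psi(x')$.
\item[(b)] $\Psi_{m_a}\geq\psi/32$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For $0<s<1/2$ and $u=3-\log s$, one has $\omega'(s)=as^{-1}u^{-a-1}>0$ and $\omega''(s)=as^{-2}u^{-a-2}(a+1-u)<0$. The consequences follow from $\omega(0)=0$.

\smallskip
(b) Let $s=\|x\|>0$ and $j_0=\lceil\log_2(1/s)\rceil$. For $j\geq j_0$ and $K=2^j$,
$$\Big|\sum_{k=K+1}^{2K}\cos2\pi kx\Big|\leq\frac1{|\sin\pi x|}\leq\frac1{2s}\leq\frac K2,$$
while $m_a(k)\geq(2K)^{-1}(j+2)^{-a-1}$ for $K<k\leq2K$. These $k$ therefore contribute at least $\frac14(j+2)^{-a-1}$ to $\Psi_{m_a}(x)$. Summing over $j\geq j_0$ gives $\Psi_{m_a}(x)\geq(4a)^{-1}(j_0+2)^{-a}$. It remains to note that $j_0+2\leq2(3-\log s)$ and $4a2^a\leq32$.
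\end{proof}

The next proposition is the argument of Erd\H os \cite{E1} in the present setting (compare \cite{W,LS}).

\begin{proposition}\label{pisot}
If $\beta$ is a Pisot number and $m$ is admissible, then $\nu_{\beta,m}$ is singular.
\end{proposition}
\begin{proof}
There is $\vartheta<1$ with $\|\beta^j\|\leq C\vartheta^{|j|}$ for all $j\in\Z$. Hence
$$\sum_{j\in\Z}\Psi_m(\beta^j)\leq\sum_km(k)\sum_{j\in\Z}\min\{2,C|k|\vartheta^{|j|}\}\leq C\sum_km(k)(1+\log|k|)<\infty.$$
By \eqref{prod}, $|\widehat\nu_{\beta,m}(\beta^n)|$ is bounded away from zero as $n\to\infty$. So $\nu_{\beta,m}$ is not absolutely continuous, and by the law of pure types \cite{JW} it is singular.
\end{proof}

Both main theorems are obtained from the following criterion.

\begin{lemma}\label{criterion}
Let $\nu$ be a probability measure on $\R$ and let $Q_n:Y\to[0,\infty)$, $n\geq1$, be continuous. Assume that, for all $n\geq1$, $x\in Y$ and $w\geq0$:
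\begin{itemize}
\item[(a)] $|\widehat\nu(x\beta^n)|\leq e^{-cQ_n(x)}$;
\item[(b)] $Q_n(x)\geq c\log n$;
\item[(c)] $\Leb\{x\in Y:Q_n(x)\leq w\}\leq Cn^Ce^{Cw}\beta^{-n}$.
\end{itemize}
Then $\widehat\nu\in L^p(\R)$ for all sufficiently large $p$.
\end{lemma}
\begin{proof}
Split $Y$ according to the integer $w=\lceil Q_n(x)\rceil$. This gives
$$\int_{\beta^nY}|\widehat\nu(\xi)|^p\,d\xi\leq Cn^C\sum_{w\geq c\log n}e^{Cw-pc(w-1)},$$
which is $O(n^{-2})$ once $p$ is large enough. The sets $\beta^nY$, $n\geq1$, cover $[1/2,\infty)$, and $|\widehat\nu|$ is even and bounded.
\end{proof}

\section{Counting orbits of small cost}\label{sec-count}

The classical count of Erd\H os \cite{E2} and Kahane \cite{K} records the times at which an orbit is far from the integers. For an orbit of length $n$ and cost $w$, this produces a bound of the form $e^{Cw\log(n/w)}$, which is too weak for Lemma \ref{criterion}(c). The logarithm can be removed because the difference of two orbits is again an orbit. A bound of exponential type for non-Salem algebraic bases is also at the heart of \cite{CFMZ1}. Here we give a coding that works under either of two hypotheses, the second of which is suited to Salem bases.

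\begin{definition}
Let $\beta>1$.
\begin{itemize}
\item We say that $\beta$ has \emph{property} (A) if there exist $\delta\in(0,\kappa]$ and an integer $R\geq2$ such that, for every $y\in Y$ and every integer $L\geq1$, some $j\in[L,RL)$ satisfies $\|y\beta^j\|\geq\delta$.
\item We say that $\beta$ has \emph{property} (B) if there exist $c>0$ and $\eta>1$ such that $D(L)\geq c(\log L)^\eta$ for all $L\geq1$.
\end{itemize}
\end{definition}

\begin{proposition}\label{count}
If $\beta$ has property (A) or property (B), then the functions $Q_n=W_n$ satisfy conditions (b) and (c) of Lemma \ref{criterion}.
\end{proposition}
\begin{proof}
Under (B), condition (b) is clear from \eqref{trivial}. Under (A), each interval $[R^i,R^{i+1})$ contributes at least $\omega(\delta)$ to the cost, and (b) follows again.

To prove (c), fix $n$ and $w$. In case (B) we put $R=2$. A \emph{block of level $s$} is an interval $I=[u,u+2^s)$, where $u\in[0,n)$ is a multiple of $2^s$. Let $q$ be the least integer with $2^q\geq n$. The blocks of levels $0,\ldots,q$ form a tree with root $[0,2^q)$, in which every block has at most two children. For such a block let
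$$I^*=[u,u+(2R+1)2^s)\qquad\text{and}\qquad I^\sharp=[u+2^{s+1},u+(2R+1)2^s).$$
We call $I$ \emph{interior} if $I^*\subseteq[0,n)$. The root is not interior, and at most $2R+1$ blocks of each level are not interior.

Let $x\in Y$ with $W_n(x)\leq w$. We assign a label to each block as follows.
\begin{itemize}
\item In case (B), an interior block $I$ of level $s$ has label $1$ if $W(x,I^*)<D(2^s)/2$.
\item In case (A), let $S=\{j\in[0,n):\|x\beta^j\|\geq\delta/2\}$. An interior block $I$ has label $1$ if $I\cap S=\emptyset$, and label $2$ if $I\cap S\neq\emptyset$ and $I^\sharp\cap S=\emptyset$.
\end{itemize}
All remaining blocks have label $0$.

\smallskip
(i) \emph{At most $M=C(w+\log n+1)$ blocks have label $0$.} It suffices to count the interior ones. Note that an integer belongs to $I^*$ for at most $2R+1$ blocks $I$ of a given level.

In case (B), at most $10w/D(2^s)$ interior blocks of level $s$ have label $0$, and $\sum_{s\geq0}1/D(2^s)<\infty$ by (B) and \eqref{trivial}.

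In case (A), we have $|S|\leq w/\omega(\delta/2)$. A \emph{gap} is the interval between two consecutive elements of $S$. If an interior block $I$ of level $s$ has label $0$, then $I^*$ contains two elements of $S$ at distance greater than $2^s$. So the lengths $g$ of the gaps contained in $I^*$ satisfy $\sum\min\{1,g2^{-s}\}\geq1$, and each of them is at most $(2R+1)2^s$. Hence the number of these blocks, over all levels, is at most
$$(2R+1)\sum_{\text{gaps}}\ \sum_{s\,:\,2^s\geq g/(2R+1)}\min\{1,g2^{-s}\}\leq C|S|,$$
since the inner sum is bounded in terms of $R$ alone.

\smallskip
(ii) \emph{The code of $x$.} Call a block \emph{open} if it has label $0$ and so do all its ancestors. Let $N=\lceil\beta\rceil+2$. Running through the open blocks level by level, from the root down and from left to right, we write the labels of the children of each open block of positive level. For each open block $\{j\}$ of level $0$, we write the residue of $\lfloor x\beta^j/\kappa\rfloor$ modulo $N$. The resulting word is the \emph{code} of $x$. It determines the open blocks and the labels of their children. By (i) it has length at most $2M$, so the number of possible codes is at most $Cn^Ce^{Cw}$.

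\smallskip
(iii) \emph{If $x$ and $x'$ have the same code, then $|x-x'|\leq\kappa\beta^{1-n}$.} Otherwise, let $t\in[0,n)$ be the least integer such that $y=|x-x'|\beta^t>\kappa$. Then $y\in Y$, and $y\beta^j=\pm(x\beta^{t+j}-x'\beta^{t+j})$ for all $j$.

Suppose that $\{t\}$ is open. The numbers $x\beta^t/\kappa$ and $x'\beta^t/\kappa$ differ by more than $1$ and by at most $\beta$. So their integer parts are distinct modulo $N$, a contradiction.

Hence $t$ lies in a child $I$ of an open block, and $I$ has the same non-zero label for $x$ and for $x'$. Let $s$ be the level of $I$. In case (B), Lemma \ref{psi}(a) and the inclusion $[t,t+2^s)\subseteq I^*$ give
$$D(2^s)\leq W_{2^s}(y)\leq W(x,I^*)+W(x',I^*)<D(2^s),$$
which is absurd. In case (A), label $1$ gives $\|y\|<\delta\leq\kappa$, contrary to $y\in Y$. Label $2$ gives $\|y\beta^j\|<\delta$ for all $j\in[2^{s+1},R2^{s+1})$, because $t+j\in I^\sharp$ for these $j$. This contradicts (A).

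\smallskip
Condition (c) follows from (ii) and (iii).
\end{proof}

\section{Orbits in algebraic bases}\label{sec-alg}

From now on $\beta>1$ is algebraic of degree $d$, with conjugates $\beta=\beta_1,\ldots,\beta_d$. For $\gamma\in\Q(\beta)$ we denote by $\gamma=\gamma_1,\ldots,\gamma_d$ the corresponding images of $\gamma$. Let
$$\Lambda=\{\gamma\in\Q(\beta):\Tr(\gamma\beta^i)\in\Z\ \text{for}\ 0\leq i<d\}.$$
This group is finitely generated, so there is a positive integer $q_0$ such that $q_0\Lambda$ consists of algebraic integers. In particular,
\begin{equation}\label{norm}
|\gamma_1\cdots\gamma_d|\geq q_0^{-d}\qquad\text{for all }\gamma\in\Lambda\setminus\{0\}.
\end{equation}

For $x\in\R$ and $j\in\Z$, let $k_j=\lfloor x\beta^j+1/2\rfloor$. As the trace form is non-degenerate, there is a unique $\gamma=\gamma(x,j)\in\Q(\beta)$ with
$$\Tr(\gamma\beta^{j+i})=k_{j+i}\qquad\text{for }0\leq i<d.$$
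Clearly, $\gamma\beta^j\in\Lambda$. Let $\sum_{i=0}^dp_iz^i\in\Z[z]$ be the minimal polynomial of $\beta$, and fix $\delta\in(0,\kappa)$ with $\delta\sum_i|p_i|<1$. We say that $j$ is \emph{quiet} for $x$ if $\|x\beta^j\|\leq\delta$, and \emph{loud} otherwise. An interval is quiet if all its integers are quiet.

The following facts go back to the work of Pisot and Salem (see \cite{Sa}).

\begin{lemma}\label{trace}
Let $x\in\R$, $j\in\Z$ and $\gamma=\gamma(x,j)$.
\begin{itemize}
\item[(a)] The numbers $|x-\gamma|\beta^j$ and $|\gamma_l\beta_l^j|$, $2\leq l\leq d$, are at most $C\max_{0\leq i<d}\|x\beta^{j+i}\|$.
\item[(b)] If $[j,j+d]$ is quiet for $x$, then $\gamma(x,j+1)=\gamma$.
\item[(c)] If $x\in Y$ and $j\geq0$ is quiet for $x$, then $0<|\gamma|\leq C$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) For $0\leq i<d$,
$$x\beta^{j+i}-k_{j+i}=(x-\gamma)\beta^j\cdot\beta^i-\sum_{l=2}^d\gamma_l\beta_l^j\cdot\beta_l^i,$$
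and the Vandermonde matrix $(\beta_l^i)$ is invertible.

\smallskip
(b) The integer $\sum_ip_ik_{j+i}=\sum_ip_i(k_{j+i}-x\beta^{j+i})$ has absolute value less than one, so it vanishes. The traces $\Tr(\gamma\beta^{j+i})$ satisfy the same linear relation. Hence $\Tr(\gamma\beta^{j+d})=k_{j+d}$.

\smallskip
(c) Since $x\beta^j\geq\kappa>\delta$ and $j$ is quiet, $k_j\neq0$. So $\gamma\neq0$. The upper bound follows from (a).
\end{proof}

By item (b), if $J=[u,v)$ has integer endpoints, is quiet for $x$ and has at least $d$ elements, then $\gamma(x,j)$ takes the same value for all $j\in[u,v-d]$. We call this value the \emph{coefficient} of $J$.

The next proposition is essentially known. When $\beta$ is an algebraic integer, it is the mechanism behind \cite[Proposition 5.5]{BS}.

\begin{proposition}\label{nonsalem}
If the algebraic number $\beta>1$ is neither a Pisot number nor a Salem number, then $\beta$ has property (A).
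\end{proposition}
\begin{proof}
Let $R>d+1$ and $L\geq1$ be integers, and suppose that $[L,RL)$ is quiet for some $y\in Y$. It suffices to bound $R$ in terms of $\beta$. Let $\gamma\neq0$ be the coefficient of this interval, $\zeta=\gamma\beta^L$ and $\ell=(R-1)L-d$. Then $\zeta$ and $\zeta\beta^\ell$ belong to $\Lambda$. By Lemma \ref{trace},
$$|\zeta|\leq C\beta^L,\qquad|\zeta_l|\leq C\quad\text{and}\quad|\zeta_l\beta_l^\ell|\leq C\qquad\text{for }l\geq2.$$

If $\beta$ is not an algebraic integer, it has negative valuation at some prime ideal $\mathfrak p$. Since $q_0\zeta\beta^\ell$ is integral, $\mathfrak p^\ell$ divides the non-zero algebraic integer $q_0\zeta$. Taking norms, we get $2^\ell\leq C\beta^L$.

If $\beta$ is an algebraic integer, then $|\beta_l|>1$ for some $l\geq2$, and \eqref{norm} gives $q_0^{-d}\leq C\beta^L|\beta_l|^{-\ell}$.

In both cases $(R-1-d)L\leq\ell\leq CL$, so $R$ is bounded.
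\end{proof}

\section{The Density Theorem}\label{sec-salem}

In the first two parts of this section $\beta$ is a Salem number, and its conjugates are numbered so that $\beta_2=\beta^{-1}$. For $\gamma\in\Q(\beta)$ let
$$|\gamma|_*=\max_{3\leq l\leq d}|\gamma_l|.$$
Since $\beta^{-1}\in\Z[\beta]$, we have $\beta\Lambda=\Lambda$. So all the numbers $\gamma(x,j)$ lie in $\Lambda$. Moreover, for $\gamma\in\Lambda$ the trace of $\gamma\beta^j$ is an integer for every $j\in\Z$, whence
\begin{equation}\label{tail}
\|\gamma\beta^j\|\leq|\gamma_2|\beta^{-j}+d|\gamma|_*\qquad\text{for all }\gamma\in\Lambda,\ j\in\Z.
\end{equation}

\subsection{Quiet intervals}

The conjugates on the unit circle do not decay along a quiet interval. This limits the length of a quiet interval of small cost.

\begin{lemma}\label{quiet}
Let $y\in Y$, and let $0\leq u<v$ be integers such that $J=[u,v)$ is quiet for $y$ and $\ell=v-u\geq d$. Let $\gamma$ be the coefficient of $J$. Then:
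\begin{itemize}
\item[(a)] $\omega(|\gamma|_*)\leq CW(y,J)/\ell$;
\item[(b)] $\ell\leq C(u+1)^aW(y,J)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The interval $J$ contains at least $\ell/(2d)$ disjoint intervals $J'$ of $d$ consecutive integers. For each of them, Lemmas \ref{trace}(a) and \ref{psi}(a) give $\omega(|\gamma|_*)\leq CW(y,J')$. Now sum over $J'$.

\smallskip
(b) By Lemma \ref{trace}, $0<|\gamma|\leq C$, $|\gamma_2|\leq C\beta^u$ and $|\gamma|_*\leq C$. Then \eqref{norm} yields $|\gamma|_*\geq c\beta^{-u}$. So $\omega(|\gamma|_*)\geq c(u+1)^{-a}$, and (a) applies.
\end{proof}

Next we see that, when a long quiet interval of small cost comes to an end, the orbit starts afresh.

\begin{lemma}\label{restart}
In the situation of Lemma \ref{quiet}, assume that $v$ is loud for $y$. Then, for every $L\geq1$,
$$W(y,[u,v+L+C))\geq D(L)-CL\,\frac{W(y,J)+1}{\ell}.$$
\end{lemma}
\begin{proof}
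Let $\theta=(W(y,J)+1)/\ell$. Since $D(L)\leq L$, by enlarging $C$ we may assume that $\theta$ is smaller than any prescribed constant. In particular, $\ell\geq1/\theta$ is large.

By Lemma \ref{trace}(a), $|\gamma_2|\leq C\beta^u$. So \eqref{tail} and Lemma \ref{quiet}(a) give
\begin{equation}\label{small}
\psi(\gamma\beta^j)\leq\omega(C\beta^{-\ell/2})+d\,\omega(|\gamma|_*)\leq C\theta\qquad\text{for all }j\geq u+\ell/2.
\end{equation}

Let $z=y-\gamma$. Lemma \ref{trace}(a), applied at $j=v-d$, shows that $|z|\beta^v\leq C$. On the other hand, $v$ is loud, so by \eqref{small}
$$\omega(|z|\beta^v)\geq\psi(z\beta^v)\geq\psi(y\beta^v)-\psi(\gamma\beta^v)\geq\omega(\delta)-C\theta\geq\omega(\delta)/2.$$
Hence $|z|\beta^v\geq c$. Consequently, there is an integer $t$ with $|t-v|\leq C$ and $|z|\beta^t\in Y$. As $\ell$ is large, $t\geq u+\ell/2$. The definition of $D$ and \eqref{small} now give
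$$D(L)\leq W(z,[t,t+L))\leq W(y,[t,t+L))+CL\theta,$$
and $[t,t+L)\subseteq[u,v+L+C)$.
\end{proof}

\subsection{Doubling of the cost}

Since $a<2$, we can fix $\varepsilon>0$ and $b$ with
\begin{equation}\label{param}
a(1+3\varepsilon)+\varepsilon<b<2.
\end{equation}

\begin{proposition}\label{doubling}
For all sufficiently large $L$,
$$D(L^b)\geq\min\{L^\varepsilon,\ 2D(L)-CL^{-\varepsilon}\}.$$
\end{proposition}
\begin{proof}
Let $y\in Y$ with $W_{L^b}(y)\leq L^\varepsilon$. We have to show that $W_{L^b}(y)\geq2D(L)-CL^{-\varepsilon}$. Put $M=\lceil L^{1+3\varepsilon}\rceil$ and $T=\lfloor L^b/2\rfloor$.

If $[M,T)$ were quiet, Lemma \ref{quiet}(b) would give $T-M\leq CM^aL^\varepsilon$, which is false for large $L$ by \eqref{param}. So there is a loud integer $t_0\in[M,T)$.

At most $L^\varepsilon/\omega(\delta)$ integers of $[0,L^b)$ are loud. Hence at least $M/2$ integers of $[L,t_0]$ are quiet. They form at most $L^\varepsilon/\omega(\delta)$ maximal runs within $[L,t_0]$, and each run is followed by a loud integer. The longest run $J=[u,v)$ therefore has
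$$u\geq L,\qquad v\leq t_0,\qquad v-u\geq cL^{1+2\varepsilon},\qquad v\ \text{loud}.$$
By Lemma \ref{restart}, the cost of $y$ on $[u,v+L+C)$ is at least $D(L)-CL^{-\varepsilon}$. For large $L$ this interval is contained in $[L,L^b)$. Adding $W(y,[0,L))\geq D(L)$ concludes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{lower}]
Fix $\rho$ with $b<\rho<2$. Let $L_0$ be large and $L_{i+1}=L_i^b$ for $i\geq0$. By \eqref{trivial}, we have $2D(L)-CL^{-\varepsilon}\geq\rho D(L)$ for all $L\geq L_0$. Moreover,
$$L_i^\varepsilon=\exp(\varepsilon b^i\log L_0)\geq\rho^{i+1}\omega(\kappa)\qquad\text{for all }i\geq0,$$
provided $L_0$ is large enough. Proposition \ref{doubling} then gives $D(L_i)\geq\rho^i\omega(\kappa)$ by induction on $i$.

If $L_i\leq L<L_{i+1}$, then $\log L<b^{i+1}\log L_0$. So $D(L)\geq c(\log L)^\eta$ with $\eta=\log\rho/\log b>1$. After decreasing $c$, the same holds for $1\leq L<L_0$ by \eqref{trivial}.
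\end{proof}

\subsection{Conclusion}

\begin{proof}[\bf Proof of Theorem \ref{DT}]
The implication (b)$\Rightarrow$(c) is obvious, and (c)$\Rightarrow$(a) is Proposition \ref{pisot}.

\smallskip
(a)$\Rightarrow$(b) If $\beta$ is a Salem number, it has property (B) by Theorem \ref{lower}. Otherwise it has property (A) by Proposition \ref{nonsalem}. Let $\nu=\nu_{\beta,m_a}$. As $m_a$ is symmetric, \eqref{prod} and Lemma \ref{psi}(b) give
$$0<\widehat\nu(x\beta^n)=\exp\Big(-\sum_{j\leq n}\Psi_{m_a}(x\beta^j)\Big)\leq e^{-W_n(x)/32}.$$
By Proposition \ref{count} and Lemma \ref{criterion}, the function $\widehat\nu^{\,t}$ is integrable for all large $t$. It is the Fourier transform of $\nu_{\beta,tm_a}$, which therefore has a bounded continuous density.
\end{proof}

\section{Entropy and digits of finite variance}\label{sec-last}

In this section $\beta$ is a Salem number, and we keep the notation of Section \ref{sec-salem}.

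\subsection{Garsia entropy and Mahler measure}

Corollary \ref{ent} is a consequence of the Density Theorem and the next proposition. Its first half is the counting argument of Garsia \cite{G}, adapted to unbounded digits.

\begin{proposition}
Let $X$ be a digit such that $\nu=\nu_{\beta,X}$ has a bounded density. Then $h(\beta,X)=\log\beta$.
\end{proposition}
\begin{proof}
Let $S_n=\sum_{j<n}X_j\beta^j\in\Z[\beta]$ and $r=\lceil\log_2(1+\sum_{j<n}|X_j|)\rceil$. Then $|S_n|\leq\beta^n2^r$, and the other conjugates of $S_n$ have modulus at most $2^r$. Since $\Z[\beta]$ is a lattice in its Minkowski embedding, given $r$ there are at most $C\beta^n2^{dr}$ possible values of $S_n$. Moreover, $H(r)\leq\E r+C$. Hence
$$H(S_n)\leq n\log\beta+C\,\E r+C.$$
The variables $\log(1+|X_j|)$ are identically distributed and integrable, so the expectation of the maximum of $n$ of them is $o(n)$. Thus $\E r=o(n)$.

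In the other direction, $\nu$ is the law of $\beta^{1-n}S_n+\beta^{-n}Z$, where $Z$ has law $\nu$ and is independent of $S_n$. Choose $K$ with $\nu([-K,K])\geq1/2$. For every $s$, the probability that $S_n=s$ is at most twice the $\nu$-measure of an interval of length $2K\beta^{-n}$, so it is at most $C\beta^{-n}$. Therefore $H(S_n)\geq n\log\beta-C$.
\end{proof}

\subsection{The Equivalence Theorem}

For $n\geq1$ and $x\in Y$, we now let
$$Q_n(x)=\sum_{j=0}^{n-1}\|x\beta^j\|^2\geq\kappa^2.$$
A merely logarithmic lower bound for $Q_n$ is not enough for the coding of Section \ref{sec-count}. In a Salem base we can count instead in the space of the unimodular conjugates.

\begin{lemma}\label{packing}
Assume that $Q_n(y)\geq c\log n$ for all $n\geq1$ and $y\in Y$. Then
$$\Leb\{x\in Y:Q_n(x)\leq w\}\leq Ce^{Cw}\beta^{-n}\qquad\text{for all }n\geq1,\ w\geq0.$$
\end{lemma}
\begin{proof}
Let $G$ be the set of all $\gamma(x,n-d)\in\Lambda$ with $x\in Y$ and $Q_n(x)\leq w$. By Lemma \ref{trace}(a), $\gamma=\gamma(x,n-d)$ satisfies
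$$|x-\gamma|\leq C\beta^{-n},\qquad|\gamma_2|\leq C\beta^n,\qquad|\gamma|_*\leq C.$$
So it suffices to prove that $|G|\leq Ce^{Cw}$.

Let $\zeta\neq0$ be the difference of two elements of $G$, arising from $x$ and $x'$. Then $|\zeta|\leq C$, and $|\zeta|\geq c\beta^{-n}$ by \eqref{norm}. Hence $y=|\zeta|\beta^t\in Y$ for some integer $t$ with $-C\leq t\leq n+C$. For $0\leq j<n$,
$$\|\zeta\beta^j\|\leq\|x\beta^j\|+\|x'\beta^j\|+C\beta^{j-n},$$
while for $j\geq n$, \eqref{tail} gives $\|\zeta\beta^j\|\leq C\beta^{n-j}+d|\zeta|_*$. Consequently, for every integer $L\geq1$,
$$c\log L\leq Q_L(y)=\sum_{j=t}^{t+L-1}\|\zeta\beta^j\|^2\leq C(w+1)+CL|\zeta|_*^2.$$
The choice $L=\lceil|\zeta|_*^{-2}\rceil$ yields $|\zeta|_*\geq e^{-C(w+1)}$.

Thus the vectors $(\gamma_3,\ldots,\gamma_d)$, $\gamma\in G$, lie in a fixed bounded subset of $\C^{d-2}$ at mutual distances at least $e^{-C(w+1)}$. The bound on $|G|$ follows.
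\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{ET}]
The hypotheses on $X$ give $c\|x\|^2\leq-\log|\varphi_X(x)|\leq C\|x\|^2$ for all $x$. Near the integers this comes from the finite non-zero variance, and elsewhere from compactness. By \eqref{prod},
\begin{equation}\label{two}
c\sum_{i\geq0}\|\xi\beta^{-i}\|^2\leq-\log|\widehat\nu(\xi)|\leq C\sum_{i\geq0}\|\xi\beta^{-i}\|^2.
\end{equation}

\smallskip
(a)$\Leftrightarrow$(b) For $\xi=y\beta^{n-1}$ with $y\in Y$, the sum in \eqref{two} lies between $Q_n(y)$ and $Q_n(y)+C$. As $Q_n(y)\geq\kappa^2$, additive constants can be absorbed, and the two conditions coincide.

\smallskip
(a)$\Rightarrow$(c) Apply Lemma \ref{criterion}, whose hypotheses hold by \eqref{two}, (a) and Lemma \ref{packing}.

\smallskip
(c)$\Rightarrow$(a) Let $y\in Y$ and $n\geq1$. If $|\xi-y\beta^j|\leq1$ for some $j\in[0,n)$, then the sum in \eqref{two} is at most $2Q_n(y)+C$. These $\xi$ form a set of measure at least $cn$. Hence
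$$cn\,e^{-Cp(Q_n(y)+1)}\leq\int_\R|\widehat\nu|^p<\infty.$$
Together with $Q_n(y)\geq\kappa^2$, this gives (a).

\smallskip
(c)$\Leftrightarrow$(d) If $\widehat\nu\in L^p$, then $\nu^{*N}$ has an integrable Fourier transform for every integer $N\geq p$. If $\nu^{*N}$ has a bounded density, then this density is in $L^2$, and so $\widehat\nu\in L^{2N}$.

\smallskip
Obviously (d) implies (e). Assume that $X$ takes finitely many values and that $\nu^{*N}$ is absolutely continuous. This measure is self-similar for finitely many maps $x\mapsto\beta^{-1}x+k$. Kittle and Kogler proved in \cite[Theorem 1.1]{KK} that an absolutely continuous self-similar measure on the line has a density in $L^r$ for some $r>1$. We may take $r\leq2$, and the Hausdorff--Young inequality gives (c).
\end{proof}

We conclude by showing that the measure $m_a$ in the Density Theorem cannot be replaced by one with a finite second moment.

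\begin{corollary}\label{quartic}
Let $\beta\in(1,2)$ be a quartic Salem number. If $m$ is admissible and $\sum_kk^2m(k)<\infty$, then $\nu_{\beta,m}$ does not have a bounded density.
\end{corollary}
\begin{proof}
By \cite[Theorem 7.9]{CFMZ2}, for a digit $X$ with values in $\{0,1\}$ there is $\xi_0>0$ such that
$$|\widehat\nu_{\beta,X}(\xi_0\beta^n)|\geq\exp\big(-C(1+\log(n+1))^{\log2/\log3}\big)\qquad\text{for all }n\geq0.$$
So condition (b) of Theorem \ref{ET} fails for a biased coin, and hence condition (a) fails for $\beta$.

We may assume that $m\neq0$ and, after rescaling, that the support of $m$ generates $\Z$. Then the compound Poisson digit with L\'evy measure $m$ satisfies the hypotheses of Theorem \ref{ET}, and so condition (d) fails for $\nu_{\beta,m}$.
\end{proof}

\end{document}
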